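\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title{Automorphism groups of weighted Poisson polynomial rings in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Poisson automorphism group of $\Bbbk[x,y,z]$ for every weighted homogeneous potential, with no restriction on weights, degree or singularities. The group is a finite extension of a torus, or it is generated up to finite index by graded automorphisms and one family of exponentials, or it maps onto a free group of infinite rank. In the last case it is not generated by exponentials, nor by algebraic subgroups of any kind, and the same holds for the automorphism group of $U(\mathfrak{sl}_2)$. We also give a criterion for an arbitrary connected graded algebra to have only graded automorphisms. It answers a question of Huang--Tang--Wang--Zhang, and it applies to the Sklyanin algebras of dimensions three and four at points of infinite order.
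\end{abstract}

\maketitle

\section*{Introduction}

The automorphism problem is one of the basic problems about a Poisson or associative algebra, and it is already difficult in dimension three. The polynomial ring $\kk[x,y,z]$ has wild automorphisms \cite{Na,SU}, and so does the enveloping algebra $U(\mathfrak{sl}_2)$ \cite{Jo}. On the other hand, many quantized algebras have only graded automorphisms. This has been proved by means of discriminants \cite{CPWZ}, the rigidity of quantum tori \cite{Ya}, and Poisson valuations \cite{HTWZ2}. Each method relies on a special feature of the algebra.

Throughout, $\kk$ is an algebraically closed field of characteristic zero. A polynomial $\Omega\in\kk[x,y,z]$, called a potential, determines a unimodular Poisson bracket. Makar-Limanov--Turusbekova--Umirbaev found the Poisson automorphisms when $\Omega$ is a smooth cubic form \cite{MTU}. Huang--Tang--Wang--Zhang extended this to the three weighted elliptic families \cite{HTWZ1}, and to smooth forms of degree at least five \cite{HTWZ2}. All of these results assume an isolated singularity, and even the case of a nodal cubic was left open \cite[Question 3.16]{HTWZ1}. In this paper we treat all weighted homogeneous potentials.

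\subsection{General setup}
We will indicate which parts of the following are in force.

\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item $A=\kk[x,y,z]$ and $\Omega\in A$ is nonconstant. We write $A_\Omega$ for $A$ with the bracket $\{f,g\}=\det\big(\partial(f,g,\Omega)/\partial(x,y,z)\big)$, and $P_\Omega$ for $A_\Omega/(\Omega)$.
\item The variables have positive degrees $a,b,c$, and $\Omega$ is homogeneous of degree $n$.
\item $n=a+b+c$.
\end{enumerate}
\end{hypothesis}

The groups of Poisson automorphisms and of graded Poisson automorphisms are denoted by $\Aut_P$ and $\Aut_{grP}$. We abbreviate ``locally nilpotent derivation'' to LND, and put
\[
\cK(\Omega):=\{\ker\delta\mid \delta \text{ is a nonzero LND of $A$ with }\delta(\Omega)=0\}.
\]
We say that $\Omega$ has \emph{type I}, \emph{II} or \emph{III} if $\cK(\Omega)$ has no element, one element, or more than one element, respectively. For $B\in\cK(\Omega)$, the LNDs that kill $B$ form a free $B$-module $B\delta_B$.

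\subsection{Automorphism problem}
Our main result is a trichotomy.

\begin{theorem}[Theorems \ref{thm:I-II} and \ref{thm:III}]\label{thm:main}
Assume (1) and (2) of Hypothesis \ref{hyp}, and let $G=\Aut_P(A_\Omega)$.
\begin{enumerate}
\item In type I, $G$ is a linear algebraic group whose identity component is a torus, and $\Aut_{grP}(A_\Omega)$ has finite index in $G$.
\item In type II, with $\cK(\Omega)=\{B\}$, the group $\exp(B\delta_B)\cong(B,+)$ is normal in $G$, and $\exp(B\delta_B)\cdot\Aut_{grP}(A_\Omega)$ has finite index in $G$.
\item In type III, $G=N\rtimes F$, where $F$ is a free group of infinite rank and $N$ contains every algebraic subgroup of $G$.
\end{enumerate}
\end{theorem}

Here an \emph{algebraic subgroup} is a linear algebraic group acting regularly. The words ``finite index'' are needed. For $\Omega=xyz$, a cyclic permutation of the variables is Poisson for any choice of weights.

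\subsection{Exponential generators}
The wild automorphisms of Nagata and Joseph are exponentials of LNDs. The exponential generators conjecture predicts that affine automorphisms and exponentials generate $\Aut(A)$ \cite{Es}, and it is among the motivations given in \cite{MTU}. Theorem \ref{thm:main}(3) shows that the Poisson analog is false. This part does not need a grading.

\begin{theorem}[Theorems \ref{thm:III} and \ref{thm:sl2}]\label{thm:free}
Each of the following groups maps onto a free group of infinite rank, and hence is not generated by its algebraic subgroups:
\begin{enumerate}
\item $\Aut_P(A_\Omega)$, for any polynomial $\Omega$ of type III;
\item the stabilizer of such an $\Omega$ in $\Aut(A)$;
\item $\Aut(U(\mathfrak{sl}_2(\mathbb C)))$.
\end{enumerate}
\end{theorem}

The potentials $xy+z^2$ and $z^2$ have type III. They give the linear Poisson structures of $\mathfrak{sl}_2$ and of the Heisenberg algebra. For $\Omega=z$, part (2) concerns $\Aut_{\kk[z]}\kk[z][x,y]$. For example, put $f=z^2y+x^2$ and $x_1=x+zf^2$. Then
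\begin{equation}\label{eq:ex}\tag{E0.3.1}
(x,y,z)\longmapsto\big(x_1,\ (f-x_1^2+2zx_1^5)/z^2,\ z\big)
\end{equation}
is an automorphism that is not a product of exponentials and affine automorphisms preserving $\kk[z]$. Coordinates of the shape $x_1$ appear in \cite{EV}. We do not decide the exponential generators conjecture for the full group $\Aut(A)$.

The proof passes to the generic fiber of $\Omega$, as Nagata did \cite{Na}, and uses Daigle's results on such fibers \cite{Da1,Da3}. The idea of building a homomorphism by counting elementary steps has a precedent for Cremona groups \cite{BLZ}. The new points are an invariant of these steps that records their poles, and a construction of polynomial automorphisms for which the count is nonzero.

\subsection{Graded automorphisms}
Parts (1) and (2) of Theorem \ref{thm:main} rest on a criterion that holds in all dimensions. It adapts an argument of Flenner--Zaidenberg \cite{FZ} and Arzhantsev--Gaifullin \cite{AG} for rigid affine varieties.

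\begin{theorem}[Theorem \ref{thm:crit}]\label{thm:crit0}
Let $R$ be a finitely generated connected graded algebra, either associative or Poisson. The graded automorphisms have finite index in $\Aut(R)$ if and only if $R$ has no nonzero homogeneous LND of nonzero degree. If this holds and $R$ is generated in degree one, then every automorphism is graded.
\end{theorem}

Under Hypothesis \ref{hyp}, an irreducible potential either has an isolated singularity, or is of \emph{quantum type}, or is of \emph{Weyl type} \cite[Theorem 3.6]{HTWZ1}. The last two mean that the fraction field of $P_\Omega$ is $\kk(u,v)$ with $\{u,v\}=quv$ for some $q\neq0$, or with $\{u,v\}=1$, respectively. Part (2) below answers \cite[Question 3.16]{HTWZ1}.

\begin{theorem}[Theorems \ref{thm:iso}, \ref{thm:qw} and \ref{thm:skl}]\label{thm:app}
\begin{enumerate}
\item Let $\Omega$ be weighted homogeneous of any degree, with an isolated singularity that is not a Du Val singularity of type $\mathsf A$. Then every Poisson automorphism of $A_\Omega$ is graded.
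\item If $\Omega$ is of quantum type, every Poisson automorphism of $A_\Omega$ and of $P_\Omega$ is graded.
\item If $\Omega$ is of Weyl type, it has type II and $\Aut_P(A_\Omega)=\exp(B\delta_B)\cdot\Aut_{grP}(A_\Omega)$.
\item Every automorphism of a Sklyanin algebra of dimension three or four, defined by a translation of infinite order, is graded.
\end{enumerate}
\end{theorem}

The table below summarizes the three types.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Type & $\#\cK(\Omega)$ & $\Aut_P(A_\Omega)$ & Examples\\ \hline
I & $0$ & virtually a torus & elliptic, quantum type, $xyz$, $x^2+y^3+z^5$\\ \hline
II & $1$ & virtually $\exp(B\delta_B)\cdot\Aut_{grP}$ & Weyl type, $xy$\\ \hline
III & $\ge2$ & free quotient of infinite rank & $z^m$, $xy+z^m$\\ \hline
\end{tabular}
\end{center}

There are five sections. Section 1 collects facts about derivations. Section 2 proves Theorem \ref{thm:crit0} and handles types I and II. Section 3 describes the tree of a Danielewski surface, which is used in Section 4 to prove Theorem \ref{thm:free}. Section 5 contains the proof of Theorem \ref{thm:app}.

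\section{Preliminaries}

\subsection{Locally nilpotent derivations}
A graded algebra $R$ is \emph{connected} if $R=\kk\oplus\fm$ with $\fm=\bigoplus_{i\ge1}R_i$. Its Euler derivation $E$ acts on $R_i$ by multiplication by $i$. The following facts can be found in \cite{Fr}.

\begin{lemma}\label{lem:lnd}
Let $\delta$ be a nonzero LND of a domain $R$, with kernel $B$.
\begin{enumerate}
\item The function $\deg_\delta(f)=\max\{i\mid\delta^i(f)\ne0\}$ satisfies $\deg_\delta(fg)=\deg_\delta f+\deg_\delta g$.
\item Suppose $R$ is commutative and finitely generated. Then $B$ is factorially closed and algebraically closed in $R$, and it has transcendence degree $\dim R-1$. Moreover $\delta(s)=1$ for some $s$ in the fraction field. The function $\deg_\delta$ depends only on $B$ and is also written $\deg_B$.
\item Suppose $R=A$. Then $\divv(\delta)=0$ and $B$ is a polynomial ring in two variables. The LNDs killing $B$ form $B\delta_B$, where $\delta_B(x),\delta_B(y),\delta_B(z)$ have no common factor.
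\end{enumerate}
\end{lemma}

Part (1) follows from the Leibniz rule and does not require commutativity.

\begin{lemma}\label{lem:div}
Let $R$ be connected graded, and let $g\in\fm$ be a homogeneous central non-zero-divisor. Let $\delta\ne0$ be an LND with $\delta(g)=0$. Then $\delta=g^m\delta_1$, where $\delta_1$ is an LND that kills $g$ and is nonzero on $R/(g)$.
\end{lemma}

\begin{proof}
Take $m$ maximal with $\delta(R)\subseteq g^mR$. Then $\delta_1=g^{-m}\delta$ is a derivation killing $g$, and $\delta^i=g^{mi}\delta_1^i$.
\end{proof}

\subsection{Poisson automorphisms and derivations}
Let $\phi$ be an automorphism of $A$ with Jacobian determinant $J(\phi)$, and let $\delta$ be a derivation. By the chain rule (compare \cite[Lemmas 3.3 and 4.1]{HTWZ1}),
\begin{equation}\label{eq:P}\tag{E1.2.1}
\phi\text{ is Poisson}\iff\phi(\Omega)-J(\phi)\Omega\in\kk,\qquad
\delta\text{ is Poisson}\iff d(\delta(\Omega))=\divv(\delta)\,d\Omega .
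\end{equation}
In particular every LND killing $\Omega$ is Poisson, and $\Aut_P(A_\Omega)$ permutes $\cK(\Omega)$.

\begin{lemma}\label{lem:scale}
Assume (1) and (2) of Hypothesis \ref{hyp}, with $\Omega$ of type I or II. Then every Poisson LND kills $\Omega$, and every Poisson automorphism multiplies $\Omega$ by a scalar.
\end{lemma}

\begin{proof}
A homogeneous polynomial with a linear term is a coordinate, so it has type III. Hence $\Omega\in\fm^2$. For a Poisson LND $\delta$, \eqref{eq:P} gives $\delta(\Omega)\in\kk\cap\fm=0$. By Euler's formula, $0$ is the only critical value of $\Omega$. It is then the only critical value of $\phi(\Omega)$, so the constant in \eqref{eq:P} is zero.
\end{proof}

\section{Rigidity of gradings}

In this section $R$ is a finitely generated connected graded algebra. If $R$ carries a homogeneous Poisson bracket, of any degree, then automorphisms and derivations are required to respect it. For an automorphism $\phi$ we put $E^\phi=\phi E\phi^{-1}$. This operator is diagonalizable, and $\phi$ is graded if and only if $E^\phi=E$.

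If the bracket has degree $w$, then both $D=E$ and $D=E^\phi$ satisfy
\[
D\{f,g\}=\{Df,g\}+\{f,Dg\}+w\{f,g\}.
\]
So $E^\phi-E$ and its homogeneous components are Poisson derivations.

\begin{lemma}\label{lem:top}
Let $D=\sum_jD_j$ be a locally finite derivation of the underlying algebra of $R$, with $D_j$ homogeneous of degree $j$. If $D\ne D_0$, then some nonzero $D_j$ with $j\neq0$ is locally nilpotent.
\end{lemma}

\begin{proof}
The sum is finite because $R$ is finitely generated. Components of negative degree are always locally nilpotent. Suppose the top component $D_j$ has $j>0$. For $f\in R_i$, the element $D_j^m(f)$ is the part of $D^m(f)$ in degree $i+mj$. The elements $D^m(f)$ span a finite-dimensional space, so $D_j^m(f)=0$ for large $m$.
\end{proof}

\begin{lemma}\label{lem:fin}
Let $G$ be a group of automorphisms of $R$ such that each $E^\phi$, $\phi\in G$, commutes with $E$. Then there are only finitely many $E^\phi$, and their sum is the Euler derivation of a $G$-invariant connected grading. If $R$ is generated in degree one, they all equal $E$.
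\end{lemma}

\begin{proof}
By conjugation, the $E^\phi$ commute with one another. They preserve each $R_i$, so they are simultaneously diagonalizable. Each has kernel $\kk$ and therefore image $\fm$. It follows that $\phi(\fm)=\fm$, so $E^\phi$ and $E$ have the same eigenvalues on $\fm/\fm^2$, with multiplicities.

Choose common eigenvectors in $\fm$ that lift a basis of $\fm/\fm^2$. They generate $R$, so $E^\phi$ is determined by a rearrangement of this finite list of eigenvalues. All the assertions follow.
\end{proof}

\begin{theorem}\label{thm:crit}
The following are equivalent.
\begin{enumerate}
\item $R$ has no nonzero homogeneous LND of nonzero degree.
\item The graded automorphisms have finite index in $\Aut(R)$.
\end{enumerate}
In this case every $E^\phi$ commutes with $E$, and $\Aut(R)$ is a linear algebraic group. If moreover $R$ is generated in degree one, every automorphism is graded.
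\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{lem:top}, each $E^\phi$ is homogeneous of degree zero, that is, it commutes with $E$. Lemma \ref{lem:fin} gives (2) and the last assertion. It also shows that $\Aut(R)$ is the group of graded automorphisms for some connected grading. Such a group is closed in the general linear group of a finite-dimensional generating subspace.

Assume (2), and let $\delta$ be a homogeneous LND. The group $\exp(\kk\delta)$ is divisible, so it has no proper subgroup of finite index. Thus $\exp(\delta)$ is graded, and $\delta$ is zero or has degree zero.
\end{proof}

\begin{theorem}\label{thm:I-II}
Parts (1) and (2) of Theorem \ref{thm:main} hold. In both parts the index is one if no nonzero Poisson derivation of degree zero kills $\Omega$.
\end{theorem}

\begin{proof}
For $\phi\in G$, write $\theta=E^\phi-E=\sum_j\theta_j$. By Lemma \ref{lem:scale}, $E^\phi(\Omega)=n\Omega$. So each $\theta_j$ is a Poisson derivation that kills $\Omega$.

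\smallskip
\noindent{\bf Type I.} By Lemma \ref{lem:scale} there is no nonzero Poisson LND. Theorem \ref{thm:crit} shows that $G$ is algebraic, that $\Aut_{grP}(A_\Omega)$ has finite index, and that $\theta=\theta_0$. As $G$ contains no additive group, its identity component is a torus. Under the extra hypothesis $\theta_0=0$, so $\phi$ is graded.

\smallskip
\noindent{\bf Type II.} Write $\delta=\delta_B$. Both $G$ and the torus that defines the grading preserve $B$ and the line $\kk\delta$. Hence $\exp(B\delta)$ is normal in $G$, the algebra $B$ is graded, and $\delta$ is homogeneous of some degree $d$. Now $[E,\delta]=d\delta=[E^\phi,\delta]$, so each $\theta_j$ commutes with $\delta$ and preserves $B$.

We claim that $\theta_j|_B=0$ for all $j\ne0$. Otherwise Lemma \ref{lem:top}, applied to $E^\phi|_B$, gives some $\theta_j$ that is nonzero and locally nilpotent on $B$. If $\deg_\delta f=i$, then $\delta^i\theta_j^m(f)=\theta_j^m\delta^i(f)=0$ for large $m$. By induction on $i$, $\theta_j$ is locally nilpotent on $A$. It kills $\Omega$ but not $B$, which is impossible in type II. This proves the claim.

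By Lemma \ref{lem:fin} applied to $B$, the elements $\phi$ with $\theta|_B=0$ form a subgroup of finite index in $G$. Under the extra hypothesis this subgroup is $G$. Take such a $\phi$. As $B$ has transcendence degree two, $\theta=h\delta$ for a rational function $h$. Lemma \ref{lem:lnd}(3) gives $h\in A$, and $[\theta,\delta]=0$ gives $h\in B$.

Write $\theta_j=h_j\delta$ and put $\psi=\exp\big(\sum_{j\ne0}h_j\delta/j\big)$. Since $B\delta$ is abelian and $[E,h_j\delta]=jh_j\delta$, we get $E^{\psi\phi}=E+h_0\delta$. The left side is diagonalizable, while $h_0\delta$ is locally nilpotent and commutes with $E$. Hence $h_0=0$, and $\psi\phi$ is graded.
\end{proof}

\section{The tree of a Danielewski surface}

Let $K$ be a field of characteristic zero and let $S$ be a smooth $K$-algebra. A \emph{frame} of $S$ is a triple of generators $(X,Y,Z)$ with one defining relation $XY=P(Z)$, where $P$ is a nonconstant polynomial over $K$. We assume that $S$ has a frame. By smoothness $P$ has simple roots. The number $\ell=\deg P$ is the Euler characteristic of the geometric surface, so it is independent of the frame. When $\ell=1$ we normalize $Z=XY$. Put
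\[
(W,V,\epsilon)=
\begin{cases}
(K+KX+KY,\ Y,\ 0)&\text{if }\ell=1,\\
(K+KX+KY+KZ,\ Z,\ 1)&\text{if }\ell\ge2.
\end{cases}
\]
We call $K[X]$ the \emph{kernel} and $W$ the \emph{span} of the frame.

A frame defines a $K$-linear Poisson bracket by $\{X,Z\}=X$, $\{Z,Y\}=Y$ and $\{X,Y\}=P'(Z)$. Write $H_f=\{f,-\}$. Then $H_X$ and $H_Y$ are LNDs with kernels $K[X]$ and $K[Y]$. For $p\in K[X]$, the automorphism $\Delta_p=\exp(pH_X)$ fixes $X$ and satisfies
\begin{equation}\label{eq:D}\tag{E3.0.1}
\Delta_p(Z)=Z+Xp,\qquad \Delta_p(Y)=P(Z+Xp)/X,\qquad \Delta_p(V)=V+X^\epsilon p .
\end{equation}
Note that $\Delta_pW=W$ if $p=0$ or $\ell(\deg p+1)\le2$.

We use Daigle's transitivity theorem \cite{Da1}, which extends a result of Makar-Limanov \cite{ML}: \emph{the group generated by the $\Delta_p$ and the swap $X\leftrightarrow Y$ acts transitively on the kernels of nonzero $K$-linear LNDs of $S$.}

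\begin{lemma}\label{lem:frame}
Let $(X,Y,Z)$ be a frame with kernel $B$ and span $W$.
\begin{enumerate}
\item $\deg_BY=\ell$, and the elements with $\deg_B\le1$ form $B\oplus BV$.
\item If $(X',Y',Z')$ is a frame with kernel $B$, then there is $p\in B$ such that its span is $\Delta_pW$ and $K[Y']=\Delta_pK[Y]$.
\item If a frame with span $W$ has kernel $B'\ne B$, then some frame $(X,Y',Z')$ with span $W$ has $K[Y']=B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monomials $Y^iZ^j$ with $0\le j<\ell$ form a $B$-basis of $S$. Their degrees $\ell i+j$ are distinct.

(2) By (1), $V'=\lambda V+h$ with $\lambda\in K^\times$ and $h\in B$. This settles the case $\ell=1$. If $\ell\ge2$, then $X=0$ is the only geometrically reducible fiber of $X$, so $X'\in K^\times X$. After applying some $\Delta_p^{-1}$ we may assume $Z'\in K^\times Z+K$. Then $XY$ and $X'Y'$ both generate the ideal $XS\cap K[Z]$ of $K[Z]$, so $Y'\in K^\times Y$.

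(3) This is clear for $\ell=1$. For $\ell\ge2$, the space $W$ embeds the surface in $\mathbb A^3$, and its equation is unique up to a scalar. Let $(X'',Y'',Z'')$ be a frame with span $W$ and kernel $B'$.

Suppose $\ell\ge3$. Comparing top degrees in the two equations gives $Z''\in KZ+K$. Thus $X''Y''-\lambda XY\in K[Z]$ as polynomials on $\mathbb A^3$, for some $\lambda\ne0$. Restricting to $X=0$ and to $Y=0$ shows that $\{KX'',KY''\}=\{KX,KY\}$. So $B'=K[Y]$.

Suppose $\ell=2$. The surface is a central quadric, and $X,X''$ are independent isotropic linear forms vanishing at its center. They span a hyperbolic plane. Together with an orthogonal linear form they give the required frame.
\end{proof}

Let $\cT$ be the bipartite graph whose vertices are the kernels and the spans of all frames, with one edge $(B,W)$ whenever some frame has kernel $B$ and span $W$. Every ring automorphism of $S$ that preserves $K$ acts on $\cT$. The next statement is known in other forms. It is the Jung--van der Kulk theorem for $\ell=1$; see \cite{La,Da2} for $\ell\geq2$.

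\begin{proposition}\label{pro:tree}
$\cT$ is a tree.
\end{proposition}

\begin{proof}
The swap fixes $W$ and $\Delta_p$ fixes $K[X]$, so $\cT$ is connected by the transitivity theorem.

Let $B_0,W_1,B_1,W_2,B_2,\dots$ be a path without backtracking. Let $d_j$ be the value of $\deg_{B_0}$ on a generator of $B_j$. By Lemma \ref{lem:frame}(1,3), $d_0=0<d_1=\ell$. Suppose $d_{j-1}<d_j$. Choose a frame $(X,Y,Z)$ with span $W_j$ such that $B_j=K[X]$ and $B_{j-1}=K[Y]$. By Lemma \ref{lem:frame}(2,3), there is $p$ with $W_{j+1}=\Delta_pW_j$ and $B_{j+1}=\Delta_pK[Y]$. Since $W_{j+1}\ne W_j$, we have $\ell(\deg p+1)\ge3$. Also $\deg_{B_0}V<d_j$, because $\ell\deg_{B_0}Z=d_j+d_{j-1}$. Then \eqref{eq:D} gives
\[
d_{j+1}=\big(\ell(\deg p+1)-1\big)d_j>d_j .
\]
So the path never returns to $B_0$.
\end{proof}

\section{Free quotients}

In this section we assume only (1) of Hypothesis \ref{hyp}, with $\Omega$ of type III. Let $G$ be any group of automorphisms of $A$ that preserves $\kk[\Omega]$ and contains all automorphisms of Jacobian one fixing $\Omega$. By \eqref{eq:P}, this covers the groups in parts (1) and (2) of Theorem \ref{thm:free}.

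\subsection{The generic fiber}
The algebraic closure of $\kk[\Omega]$ in $A$ is a polynomial ring $\kk[t]$ \cite{NN}. By Lemma \ref{lem:lnd}(2), it is the intersection of any two distinct members of $\cK(\Omega)$. So it is factorially closed, and $t$ is irreducible. Put $K=\kk(t)$ and $S=K\otimes_{\kk[t]}A$. This $K$-algebra is smooth by generic smoothness.

We use the main theorem of \cite{Da3}: \emph{if an irreducible $t\in A$ is killed by two nonzero LNDs with different kernels, then $S$ has a frame.} Thus $G$ acts on the tree $\cT$ of $S$. It also acts by affine substitutions on $t$, hence on the points $\xi\in\kk$ of the $t$-line.

Fix a frame $(X,Y,Z)$, scaled so that $X,Y,Z\in A$, with kernel $B$ and span $W$. Choose $0\ne r\in\kk[t]$ such that
\[
A[r^{-1}]=\kk[t,r^{-1}][X,Y,Z]/(XY-P(Z)),
\]
where $P$ has coefficients in $\kk[t,r^{-1}]$ and its leading coefficient is a unit there. Call $\xi$ \emph{good} if $r(\xi)\ne0$. Choose a power $\rho$ of $r$ such that $\rho H_X$ and $\rho H_Y$ preserve $A$. Finally, choose a squarefree $s\in\kk[t]$, prime to $r$, with $\deg s>\deg r$. Then
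\begin{equation}\label{eq:good}\tag{E4.0.1}
\text{for every $\gamma\in G$, some root $\xi$ of $s$ is carried to a good point $\gamma\xi$.}
\end{equation}

\subsection{Automorphisms with cancelling poles}
We construct elements of $G$ as products of automorphisms of $S$ that have poles along $s=0$.

\begin{lemma}\label{lem:ode}
Let $u,\theta$ be $K$-linear LNDs of $S$. Suppose that $v(\tau):=e^{-\tau u}(\theta-u)e^{\tau u}$ is a polynomial in $\tau$ whose coefficients preserve $A$. Then $e^{-u}e^{\theta}$ restricts to an automorphism of $A$ of Jacobian one.
\end{lemma}

\begin{proof}
Put $g(\tau)=e^{-\tau u}e^{\tau\theta}$ and $h(\tau)=g(\tau)^{-1}$. Then $g'=vg$, $h'=-hv$ and $g(0)=h(0)=1$. By induction, all Taylor coefficients of $g$ and $h$ preserve $A$. Both series are polynomial in $\tau$ on each element of $S$, so $g(\tau)$ is an automorphism of $A[\tau]$. Its Jacobian is a unit of $A[\tau]$, so it equals its value $1$ at $\tau=0$.
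\end{proof}

Fix an integer $i\ge2$ and put
\[
\delta=\rho X^iH_X,\qquad \delta'=\rho Y^2H_Y,\qquad L=3\ell,\qquad M_i=3\ell(i+1)-4>i .
\]
Both $\delta$ and $\delta'$ are LNDs that preserve $A$. Define
\[
b_j=\frac{(\ad\delta)^j(\delta')}{j!}=H_{f_j},\qquad\text{where } f_j=\frac{\delta^j(\rho Y^3/3)}{j!}.
\]
The derivations $b_j$ preserve $A$. We have $\deg_Bf_j\le L-j$, and $f_j=0$ for $j>L$. By \eqref{eq:D}, $f_L$ is a multiple of $X^{3(\ell(i+1)-1)}$ by a unit of $\kk[t,r^{-1}]$. Hence $b_L=\kappa X^{M_i}H_X$ for such a unit $\kappa$. Since $b_L$ lowers $\deg_B$,
\begin{equation}\label{eq:nil}\tag{E4.1.1}
(\ad b_L)^m(b_{L-j})=0\qquad\text{for }m>j.
\end{equation}
Define the following automorphisms of $S$:
\[
\alpha_i=\Delta_{\rho s^{-2}X^i},\qquad
\alpha_i'=\Delta_{\rho s^{-2}X^i-\kappa s^{-1}X^{M_i}},\qquad
\beta=\exp(s^{2L-1}\delta'),\qquad
g_i=\alpha_i'\,\beta\,\alpha_i^{-1}.
\]

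\begin{lemma}\label{lem:g}
The automorphism $g_i$ belongs to $G$.
\end{lemma}

\begin{proof}
We have $g_i=e^{-u}e^{\theta}$, where
\[
u=s^{-1}b_L,\qquad \theta=\alpha_i\,(s^{2L-1}\delta')\,\alpha_i^{-1}=\sum_{j=0}^Ls^{2j-1}b_{L-j}.
\]
By \eqref{eq:nil},
\[
e^{-\tau u}(\theta-u)e^{\tau u}=\sum_{j=1}^L\sum_{m=0}^j\frac{(-\tau)^m}{m!}\,s^{2j-1-m}\,(\ad b_L)^m(b_{L-j}).
\]
Every exponent of $s$ here is at least $j-1\ge0$. So Lemma \ref{lem:ode} applies, and $g_i$ fixes $t$ by construction.
\end{proof}

\subsection{Orbits of edges}
For $\xi\in\kk$, let $\cO_\xi$ be the local ring of $\kk[t]$ at $\xi$, and put $A_\xi=\cO_\xi\otimes_{\kk[t]}A\subset S$. For a subspace $U\subseteq S$, write $U(\xi)$ for the image of $U\cap A_\xi$ in $A/(t-\xi)$. We define two invariants.

A kernel $B'$ is \emph{maximal at $\xi$} if $B'(\xi)$ is not properly contained in a subalgebra of $A/(t-\xi)$ generated by one element.

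For an edge $(B',W')$ and $d\ge1$, let $U_d$ be the sum of $\{f\in W'\mid\deg_{B'}f\le1\}$ and the space of polynomials of degree at most $d$ in a generator of $B'$. Put
\[
\lambda_\xi(B',W')=\inf\{d\ge1\mid U_d(\xi)\not\subseteq B'(\xi)\}.
\]
Neither definition involves a choice. So both are preserved when $\gamma\in G$ is applied simultaneously to $\xi$ and to the vertex or edge.

\begin{lemma}\label{lem:orb}
Let $2\le j\le i$.
\begin{enumerate}
\item The vertex $\alpha_jK[Y]$ is not in the $G$-orbit of $B$.
\item The edge $(B,\alpha_i'W)$ is not in the $G$-orbit of $(B,\alpha_jW)$. If $j<i$, it is not in the $G$-orbit of $(B,\alpha_j'W)$ either.
\end{enumerate}
\end{lemma}

\begin{proof}
At a good point $\xi$, the ring $A_\xi$ is free over $\cO_\xi[X]$ on the monomials used in Lemma \ref{lem:frame}(1), which include $1$ and $V$. The ring $A/(t-\xi)$ is a domain, and $B(\xi)=\kk[X]$ is the kernel of $H_X$ on it. This kernel is algebraically closed in $A/(t-\xi)$, so $B$ is maximal at every good point.

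(1) Let $\xi$ be a root of $s$. By \eqref{eq:D}, the element $Y'=s^{2\ell}\alpha_j(Y)$ lies in $A_\xi$ and reduces to a nonzero multiple of $X^e$, where $e=\ell(j+1)-1\ge2$. This reduction is transcendental over $\kk$, so $K[Y']\cap A_\xi=\cO_\xi[Y']$. Thus $(\alpha_jK[Y])(\xi)=\kk[X^e]$, and $\alpha_jK[Y]$ is not maximal at any root of $s$. Now use \eqref{eq:good}.

(2) Let $\xi$ be good and $p\in B$. For the edge $(B,\Delta_pW)$, the elements of $U_d$ are
\[
\mu(V+X^\epsilon p)+f,\qquad \mu\in K,\quad f\in K[X],\quad \deg f\le d .
\]
Such an element lies in $A_\xi$ and reduces outside $\kk[X]$ exactly when $\mu\in\cO_\xi^\times$ and $\mu X^\epsilon p+f\in\cO_\xi[X]$. Hence $\lambda_\xi(B,\Delta_pW)$ is the least $d\ge1$ such that all coefficients of $X^\epsilon p$ in degrees above $d$ are regular at $\xi$.

It follows that $\lambda_\xi(B,\alpha_i'W)=M_i+\epsilon$ at every root of $s$. At every good point, $\lambda_\xi(B,\alpha_jW)\le j+\epsilon$ and $\lambda_\xi(B,\alpha_j'W)\le M_j+\epsilon$. Again \eqref{eq:good} finishes the proof.
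\end{proof}

\begin{theorem}\label{thm:III}
We have $G=N\rtimes F$, where $N$ is generated by the stabilizers of the vertices of $\cT$ and $F$ is a free group of infinite rank. Every algebraic subgroup of $G$ lies in $N$.
\end{theorem}

\begin{proof}
The action on $\cT$ preserves the two kinds of vertices, so it has no inversions. By Bass--Serre theory \cite[I.5.4]{Se}, $G/N$ is the fundamental group $F$ of the graph $G\backslash\cT$. This group is free, so the extension splits.

To find its rank, orient each edge from its kernel to its span, and write $[B',W']$ for the orbit of an edge. For $g\in G$, let $\chi(g)$ be the signed sum of the orbits of the edges along any path from $W$ to $gW$. Since $\cT$ is a tree, $\chi$ is well defined. It is a homomorphism from $G$ to the free abelian group on edge orbits. It kills vertex stabilizers, so it factors through $F$.

For $g=g_i$ we use the path
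\[
W,\quad B,\quad \alpha_i'W,\quad \alpha_i'K[Y],\quad \alpha_i'\beta W,\quad gB,\quad gW .
\]
Here $\alpha_i'K[Y]=g\alpha_iK[Y]$ and $\alpha_i'\beta W=g\alpha_iW$. The first and last edges cancel, so
\[
\chi(g_i)=[B,\alpha_i'W]-[B,\alpha_iW]+\big(\text{two signed edges at a vertex in the orbit of }\alpha_iK[Y]\big).
\]
By Lemma \ref{lem:orb}, the orbit $[B,\alpha_i'W]$ has coefficient $1$ in $\chi(g_i)$ and coefficient $0$ in $\chi(g_j)$ for $j<i$. Hence $\chi(g_2),\chi(g_3),\dots$ are linearly independent, and $F$ has infinite rank.

Finally, a connected linear algebraic group is generated by copies of $\kk$ and $\kk^\times$, which are divisible. A free group has no nontrivial divisible or finite subgroup. So every algebraic subgroup of $G$ has trivial image in $F$.
\end{proof}

For $\Omega=z$ we may take $(X,Y)=(x,y)$, $r=1$ and $s=z$. The automorphism \eqref{eq:ex} is then $g_2^{-1}$, so it lies outside $N$.

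\subsection{The enveloping algebra of $\mathfrak{sl}_2$}

\begin{theorem}\label{thm:sl2}
The group $G=\Aut(U(\mathfrak{sl}_2(\mathbb C)))$ maps onto a free group of infinite rank.
\end{theorem}

\begin{proof}
Write $U$ for the enveloping algebra, $e,h,f$ for the standard basis, and $\mathbb C[t]$ for the center. An automorphism acts affinely on $t$. It fixes the central character of the simple module of each finite dimension, so it fixes $t$. Put $K=\mathbb C(t)$ and $S=K\otimes_{\mathbb C[t]}U$. Then $G$ acts $\overline K$-linearly on $\overline S=\overline K\otimes_KS$. This is a simple quotient of the enveloping algebra of $\mathfrak{sl}_2$ over $\overline K\cong\mathbb C$.

By \cite{Di,Fl}, $\Aut_{\overline K}(\overline S)$ is the amalgamated product, over their intersection, of $PGL_2(\overline K)$ and the group generated by the diagonal torus and the automorphisms $\exp(\ad p(e))$. Let $\cT$ be its Bass--Serre tree. The two factors preserve the $\overline K$-spans of
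\[
W=K+Ke+Kh+Kf\qquad\text{and}\qquad B=K[e],
\]
respectively. So each vertex of $\cT$ determines, equivariantly, a translate of one of these spaces.

We repeat the construction above with $U$ in place of $A$, with $(X,Y,V)=(e,f,h)$, $r=1$ and $s=t$, and with $\deg_B=\deg_{\ad e}$. Take $\delta=\ad(e^{i+1})$, $\delta'=\ad(f^3)$ and $L=6$. For $m\geq1$ the derivation $\ad(e^m)$ lowers $\deg_B$, and
\[
\ad(e^m)(h)=-2me^m,\qquad \ad(e^m)^2(f)=-2m^2e^{2m-1}.
\]
Hence $b_j=\ad\big(\delta^j(f^3)/j!\big)$ satisfies \eqref{eq:nil}, and $b_6$ is a nonzero rational multiple of $\ad(e^{6i+3})$. Put $\alpha_i=\exp(s^{-2}\delta)$, $\alpha_i'=\exp(-s^{-1}b_6)\alpha_i$ and $\beta=\exp(s^{11}\delta')$. Apart from the statement on Jacobians, the proofs of Lemmas \ref{lem:ode} and \ref{lem:g} do not use commutativity. So $g_i=\alpha_i'\beta\alpha_i^{-1}$ lies in $G$.

In each quotient $U/(t-\xi)$, the elements $e^j$ and $e^jh$ are linearly independent, and $\mathbb C[e]$ is its own centralizer. So $B$ is maximal at every point. At $\xi=0$, the element $s^4\alpha_i(f)$ reduces to a nonzero multiple of $e^{2i+1}$, so $\alpha_iK[f]$ is not maximal there. The calculation in Lemma \ref{lem:orb}(2) gives
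\[
\lambda_0(B,\alpha_iW)=i+1,\qquad \lambda_0(B,\alpha_i'W)=6i+3 .
\]
Thus Lemma \ref{lem:orb} holds for $G$, and the proof of Theorem \ref{thm:III} applies without change.
\end{proof}

\section{Algebras with only graded automorphisms}

We now apply Section 2 to the families in Theorem \ref{thm:app}.

\subsection{Isolated singularities}

\begin{theorem}\label{thm:iso}
Assume (1) and (2) of Hypothesis \ref{hyp}. Suppose $\Omega$ has an isolated singularity that is not a Du Val singularity of type $\mathsf A$. Then $\Omega$ has type I, and every Poisson automorphism of $A_\Omega$ is graded.
\end{theorem}

\begin{proof}
The ring $P_\Omega$ is a normal Gorenstein domain. Its singularity is not a cyclic quotient, because the Gorenstein cyclic quotient singularities are those of type $\mathsf A$. A normal affine surface with a nonzero LND has only cyclic quotient singularities \cite{Mi}. By Lemma \ref{lem:div}, $\Omega$ has type I.

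Let $\phi$ be a Poisson automorphism. By Theorem \ref{thm:crit} and Lemma \ref{lem:scale}, $E^\phi$ commutes with $E$ and preserves $(\Omega)$. The two operators have the same eigenvalues on $\fm/\fm^2$. If they were different, they would be linearly independent there. They would then make $P_\Omega$ a normal toric surface, whose singularity is a cyclic quotient. Hence $E^\phi=E$.
\end{proof}

\subsection{Quantum and Weyl types}
The next observation holds in every even dimension.

\begin{proposition}\label{pro:log}
Let $R$ be a finitely generated Poisson domain with fraction field $Q=\kk(u_1,\dots,u_{2m})$, where $\{u_i,u_j\}=p_{ij}u_iu_j$ and $(p_{ij})$ is an invertible matrix over $\kk$. Then $R$ has no nonzero Poisson LND. In particular, Theorem \ref{thm:crit} applies to $R$ if it is connected graded.
\end{proposition}

\begin{proof}
A Poisson derivation $\delta$ preserves the Liouville form, which is a scalar multiple of
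\[
\omega=\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_{2m}}{u_{2m}} .
\]
So the contraction $\eta=\iota_\delta\omega$ is closed. If $\delta$ is a nonzero LND, choose $s\in Q$ with $\delta(s)=1$. Contracting the identity $ds\wedge\omega=0$ gives $\omega=ds\wedge\eta=d(s\eta)$. Now expand $Q$ in iterated Laurent series. An exact form has residue zero, whereas $\omega$ has residue one. This is a contradiction.
\end{proof}

We also use \cite[Theorem 0.4 and Lemma 4.1]{HTWZ1}: under Hypothesis \ref{hyp}, if $\Omega$ is irreducible, then
\begin{equation}\label{eq:rgt}\tag{E5.2.1}
\text{every Poisson derivation of $A_\Omega$ of degree zero lies in $\kk E$.}
\end{equation}

\begin{theorem}\label{thm:qw}
Parts (2) and (3) of Theorem \ref{thm:app} hold.
\end{theorem}

\begin{proof}
Suppose $\Omega$ is of quantum type. By Proposition \ref{pro:log}, $P_\Omega$ has no nonzero Poisson LND. By Lemma \ref{lem:div}, $\Omega$ has type I. Theorem \ref{thm:I-II} and \eqref{eq:rgt} show that every Poisson automorphism of $A_\Omega$ is graded.

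Now let $\phi\in\Aut_P(P_\Omega)$. By Theorem \ref{thm:crit}, $E^\phi-E$ is a Poisson derivation of $P_\Omega$ of degree zero. Lift it to a derivation $\theta$ of $A$ of degree zero, so that $\theta(\Omega)=\mu\Omega$ with $\mu\in\kk$. The lift fails to be Poisson by $\divv(\theta)-\mu$ times the bracket. The bracket is nonzero on $P_\Omega$, so $\divv(\theta)=\mu$ and $\theta$ is Poisson. By \eqref{eq:rgt}, $E^\phi$ is a multiple of $E$. They have the same eigenvalues, so $E^\phi=E$.

Suppose $\Omega$ is of Weyl type. By Theorem \ref{thm:I-II} and \eqref{eq:rgt}, it suffices to show that $\Omega$ has type II. The tables in the appendix of \cite{HTWZ1} show that, after renaming the variables, one of two cases occurs. As before, $S$ denotes the generic fiber of $t=\Omega$.

\smallskip
\noindent{\bf Case 1:} $\Omega=u^p+w^q$ with $p,q\ge2$ coprime. Then $\partial_v$ kills $\Omega$. The generic fiber is the product of a line and a curve of positive genus. So every LND killing $\Omega$ kills $u$ and $w$.

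\smallskip
\noindent{\bf Case 2:} $\Omega=u^jv+h(u,w)$ with $j\ge2$ and $h(0,w)=w^d$, $d\ge2$. Then $\partial=u^j\partial_w-h_w\partial_v$ is an LND killing $\Omega$. On $S$ it has no zeros, and its kernel is $K[u]$. Suppose $\Omega$ has type III. Then $K[u]=K[X]$ for some frame. As $H_X$ has no zeros either, $\partial\in K^\times H_X$. By Lemma \ref{lem:frame}(1), $w=f_1V+f_0$ with $f_0,f_1\in K[u]$. Hence $u^j=\partial(w)\in K^\times f_1X^\epsilon$, and so $u$ divides $f_1$. Then $w$ is a scalar in $S/uS=K[v,w]/(w^d-t)$, a contradiction.
\end{proof}

\subsection{Sklyanin algebras}
Let $R$ be the Sklyanin algebra of dimension three or four attached to an elliptic curve $C$ and a translation $\sigma$ of infinite order. It is generated in degree one. In dimension three its center is $\kk[g]$ with $\deg g=3$ \cite{ATV1,ATV2}. In dimension four its center is $\kk[g_1,g_2]$ with $\deg g_i=2$ \cite{LS,SS}. These generators form a regular sequence. The quotient $\overline R$ by them is a twisted homogeneous coordinate ring of $C$. It is a domain with graded quotient ring $\kk(C)[z^{\pm1};\sigma]$.

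\begin{theorem}\label{thm:skl}
Every automorphism of $R$ is graded.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:crit}, it suffices to rule out a nonzero homogeneous LND $\delta$ of $R$. Any such $\delta$ has degree at least $-1$ and preserves the center.

First we produce a nonzero homogeneous LND of $\overline R$. In dimension three, local nilpotence gives $\delta(g)\in\kk$. Then $\delta(g)=0$ by degree, and Lemma \ref{lem:div} applies. In dimension four, a homogeneous LND of $\kk[g_1,g_2]$ kills a nonzero linear form, say $g_1$, and maps $g_2$ into $\kk[g_1]$. By Lemma \ref{lem:div}, we may assume that $\delta$ is nonzero on $R/(g_1)$. Since $\delta(g_2)\in\kk[g_1]$ has positive degree, $\delta$ kills $g_2$ in $R/(g_1)$. Now apply Lemma \ref{lem:div} again.

So let $\delta$ be a nonzero LND of $\overline R$, homogeneous of degree $d$. By Lemma \ref{lem:lnd}(1), $-\deg_\delta$ extends to a valuation of the quotient division ring. Its restriction to $\kk(C)$ is invariant under conjugation by $z$, that is, under $\sigma$. As $\sigma$ fixes no point of $C$, this restriction is trivial. Hence there is an integer $e\ge1$ with $\deg_\delta f=je$ for all nonzero $f\in\overline R_j$.

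In particular $\delta$ is injective on $\overline R_1$, and $(1+d)e=e-1$. This forces $d=-1$. Then $\overline R_1$ embeds in $\overline R_0=\kk$, which is absurd.
\end{proof}

The homomorphism $\chi$ of Section 4 is defined only on automorphisms that preserve the fibration by $t$. This leaves the following question open.

\begin{question}
Is the automorphism \eqref{eq:ex} a product of affine automorphisms and exponentials of LNDs in the full group $\Aut(\kk[x,y,z])$?
\end{question}

\end{document}
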